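\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Random Graphs Conditioned on Subgraph Counts: Local Law and Eigenvector Delocalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition the dense Erd\H{o}s--R\'enyi graph on an upper or lower large deviation of the number of copies of a fixed subgraph. We show that the bulk eigenvalues obey a local law on intervals of length $(\log n)^C/n$, and that all bulk eigenvectors have entries at most $(\log n)^C/\sqrt n$. The density comes from the quadratic vector equation with variance profile $W(1-W)$, where $W$ is an optimal graphon. This holds for every subgraph and every threshold in $(0,1)$, also when the optimizer is non-constant or non-unique. Under a first-order nondegeneracy condition, it extends to uniform graphs with several prescribed subgraph densities.
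\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conditioned random graphs}
Suppose that $G(n,p)$, with $p$ fixed, is conditioned to have far too many or far too few copies of a graph $F$. Chatterjee and Varadhan \cite{CV} showed that the result is close in the cut metric to a graphon of least relative entropy under the constraint. The optimizer need not be constant, and for upper tails of regular graphs the boundary of this symmetry breaking was found in \cite{LZ}. A closely related model is the uniform graph with several prescribed subgraph densities, such as those of edges and triangles \cite{RS}. Two-block optimizers have been identified in some parameter ranges \cite{KRRS,NRS2,Lim}.

The cut metric determines only the eigenvalues of order $n$. Almost all eigenvalues are of order $\sqrt n$, and it gives no information on their eigenvectors. For example, turning one vertex into a twin of another creates an eigenvector supported on two vertices and leaves the graph limit unchanged. This leaves two questions. How are the eigenvalues of a conditioned graph distributed on short intervals? Can the conditioning localize eigenvectors in the bulk?

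\subsection{Local laws and spectra of constrained graphs}
For Wigner matrices, local laws and delocalization go back to \cite{ESY,TV}, and the scale $\log n/n$ was reached in \cite{VW}. For independent entries with unequal variances, the semicircle is replaced by the solution of a quadratic vector equation \cite{AEK1}. The corresponding local law was proved in \cite{AEK2}, and in \cite{DZ} on the logarithmic scale in the bulk. Dependent entries have been treated when correlations decay around a deterministic mean \cite{EKS}, and when measure-preserving switchings are available, as for regular graphs \cite{BKY}.

These results do not transfer to our setting, because the conditioning event has probability $e^{-\Theta(n^2)}$. It couples all edges through a hard constraint, and it may split the vertices into random classes. Eigenvalues much larger than $\sqrt n$ were used in \cite{NRS1} to study deviations of cycle counts. Spectra of related triangle-biased ensembles have been studied numerically and by the replica method \cite{AHG,AC}. We know of no earlier local law or delocalization bound for graphs conditioned on a large deviation of a subgraph count.

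\subsection{This paper}
We answer both questions in the bulk, on scales that are optimal up to logarithmic factors. Section \ref{sec:main} treats any finite set of constraints, provided that edge flips can move the constrained counts in every direction. Section \ref{sec:app} shows that this proviso always holds for tail events. No uniqueness or second-order stability of the optimizer is needed.

As in \cite{AEK2,DZ}, we use the Schur complement to derive a perturbed quadratic vector equation. The difficulty is to control one row given the rest of the graph, and we do so in three steps. First, a union of a few matchings serves as a heat reservoir. Summing it out replaces the hard constraint by a slowly varying potential, at a polynomial cost. Second, we prove a concentration inequality for quadratic forms under such potentials, with the entries centered by their conditional means. It takes the place of the weighted projection inequalities of \cite{VW,DZ}. Third, we show that these random means lie near a subspace of polylogarithmic dimension, so that they barely affect the resolvent.

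The first step uses tilting in the manner of Bahadur and Ranga Rao \cite{BR}. The second uses Chatterjee's method \cite{Ch}; for linear forms and mean-field equations see also \cite{CD,DM}. The third is a Lyapunov--Schmidt reduction, related in spirit to the low-complexity description of exponential random graphs in \cite{EG}.

\section{Dense Graphs with Subgraph Constraints}\label{sec:main}
Fix $p\in(0,1)$ and simple graphs $F_1,\dots,F_d$, each with at least one edge. Put $h=\log\frac{p}{1-p}$ and $\sigma(x)=1/(1+e^{-x})$. We identify a graph on $[n]$ with its adjacency matrix $A$ and define
\[
t(F,A)=n^{-|V(F)|}\sum_{\varphi:V(F)\hookrightarrow[n]}\ \prod_{ij\in E(F)}A_{\varphi(i)\varphi(j)},
\qquad T(A)=\frac{n^2}{2}\big(t(F_j,A)\big)_{j\le d}.
\]
The map $T$ is affine in the entry $A_e$ of each pair $e$. Let $D_e=D_e(A)=\partial T/\partial A_e\in\R^d$. Counting copies gives
\begin{equation}\label{eq:D}
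|D_e|\le C,\qquad
\Big|\frac{\partial D_e}{\partial A_f}\Big|\le
\begin{cases}C/n,& e,f\text{ share a vertex},\\ C/n^2,&\text{otherwise.}\end{cases}
\end{equation}
Let $\mathcal K\subset\R^d$ be any union of closed cubes of side $\log n$ that contains a value of $T$. Our model $\PP$ is the law of $G(n,p)$ conditioned on $T(A)\in\mathcal K$. Note that flipping the pair $e$ changes $T$ by $(1-2A_e)D_e$.

\begin{definition}
A graph $A$ is \emph{$\gamma$-flexible} if
\[
\sum_e\big[(1-2A_e)\,\vt\cdot D_e\big]_+\ge\gamma\binom n2|\vt|\qquad\text{for all }\vt\in\R^d.
\]
The set of such graphs is denoted by $\Omega_\gamma$.
\end{definition}

A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-K})$ for every fixed $K$. It holds w.o.p.\ \emph{on $\Omega_\gamma$} if the event that $A\in\Omega_\gamma$ and the statement fails has such a probability.

Let $S$ be a symmetric measurable kernel on $[0,1]^2$ with $0<c_0\le S\le1$, viewed also as an integral operator. By \cite[Theorem 2.1]{AEK1}, for $\im z>0$ the equation
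\begin{equation}\label{eq:qve}
-\frac1{g}=z+Sg
\end{equation}
has a unique bounded solution $g=g(\cdot,z)$ with positive imaginary part. Moreover $m_S(z)=\int_0^1g$ is the Stieltjes transform of a probability measure on $[-2,2]$. This measure has a continuous density $\rho_S$ (see Lemma \ref{lem:stab}). We call $\{E:\rho_S(E)\ge\varepsilon\}$ the \emph{$\varepsilon$-bulk} of $\rho_S$.

The variance profile in our problem is generated by the graph itself. Given a multiplier $\theta\in\R^d$, put
\[
P_{ij}=\sigma(h+\theta\cdot D_{ij}(A)),\qquad S_{ij}=P_{ij}(1-P_{ij})\qquad(i\ne j),
\]
with $P_{ii}=0$ and $S_{ii}=1/4$. We identify vectors and matrices with step functions, and write $m_n,\rho_n$ for $m_S,\rho_S$. Let
\[
H=A/\sqrt n,\qquad G(z)=(H-z)^{-1},\qquad s_n(z)=\tfrac1n\tr G(z),
\]
and let $N_I$ be the number of eigenvalues of $H$ in $I$.

\begin{theorem}[Local law in the bulk]\label{thm:law}
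For $\gamma>0$ there are a constant $C_1$, depending only on $p,F_1,\dots,F_d,\gamma$, and a function $\theta=\theta(A)$ with $|\theta|\le C_1$, with the following property. Put $L=(\log n)^{C_1}$. For all $\varepsilon,\delta>0$, w.o.p.\ on $\Omega_\gamma$:
\begin{enumerate}[(i)]
\item $\|A-P\|\le L\sqrt n$;
\item $|s_n(z)-m_n(z)|\le L/\sqrt{n\eta}$ for all $z=E+i\eta$ with $\rho_n(E)\ge\varepsilon$ and $L^3/n\le\eta\le1$;
\item every interval $I$ in the $\varepsilon$-bulk of $\rho_n$ with $|I|\ge L^4/n$ satisfies
\begin{equation}\label{eq:count}
\Big|N_I-n\int_I\rho_n\Big|\le\delta n|I|.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Delocalization in the bulk]\label{thm:deloc}
In the same setting, w.o.p.\ on $\Omega_\gamma$, every unit eigenvector $u$ of $H$ whose eigenvalue is in the $\varepsilon$-bulk of $\rho_n$ satisfies
\begin{equation}\label{eq:deloc}
\|u\|_\infty\le L^2/\sqrt n .
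\end{equation}
\end{theorem}

\begin{remark}
The density $\rho_n$ has mass at most $4\varepsilon$ outside its $\varepsilon$-bulk, so \eqref{eq:deloc} covers all but $O(\varepsilon n)$ eigenvectors. We do not determine the best power of $\log n$, and we do not treat the spectral edges or the statistics of individual gaps.
\end{remark}

\subsection{Proof of Main Results}
Constants $c,C$ may depend on $p,F_1,\dots,F_d,\gamma$, and $n$ is large. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le(\log n)^CY$. The Euclidean norm is $|\cdot|$. A superscript $(k)$ denotes removal of the $k$-th row and column, and $G^{(k)}=(H^{(k)}-z)^{-1}$. Let $a_k$ and $\mu_k$ be the $k$-th columns of $A$ and $P$ without their $k$-th entries, and put $x_k=a_k-\mu_k$ and $B=P/\sqrt n$.

We need four lemmas, which are proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:row}
There is a function $\theta(A)$ with $|\theta|\le C$ for which the following holds. Fix $k$. Let a complex vector $v$, a complex matrix $M$ and a smooth function $f:[0,1]^{n-1}\to\R$ be determined by $A^{(k)}$, with $|\partial_if|\le C/n$ and $|\partial_i\partial_jf|\le C/n^2$. Then w.o.p.\ on $\Omega_\gamma$, uniformly in these choices,
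\begin{enumerate}[(a)]
\item $v^Tx_k\prec|v|$ and $|Mx_k|\prec\|M\|_\HS$;
\item $x_k^TMx_k-\sum_{i\ne k}S_{ki}M_{ii}\prec\|M\|_\HS$;
\item $f(a_k)-f(\mu_k)\prec n^{-1/2}$.
\end{enumerate}
\end{lemma}

From now on $\theta$ is this function. Since it is bounded, $S\ge c_0$ for a constant $c_0>0$. We apply the lemma to polynomially many choices at once without further comment.

\begin{lemma}\label{lem:dim}
There are subspaces $V_k\subset\R^{n-1}$, determined by $A^{(k)}$, with $\dim V_k\prec1$, such that w.o.p.\ on $\Omega_\gamma$
\[
\max_k\dist(\mu_k,V_k)\prec1,\qquad \tr\big[B^2(1+B^2)^{-1}\big]\prec1 .
\]
\end{lemma}

\begin{lemma}\label{lem:norm}
W.o.p.\ on $\Omega_\gamma$ we have $\|A-P\|\prec\sqrt n$.
\end{lemma}

\begin{lemma}\label{lem:stab}
Let $c_0\le S\le1$. For $\kappa>0$ there is $C_\kappa$, depending only on $\kappa$ and $c_0$, with the following property. Suppose that $|z|\le5$, that $f$ is bounded with $\im f>0$, and that
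\[
-1/f=z+Sf+r,\qquad \|r\|_\infty\le1/C_\kappa,\qquad \im\textstyle\int f\ge\kappa,\qquad\im m_S(z)\ge\kappa .
\]
Then $|\int f-m_S(z)|\le C_\kappa\|r\|_\infty$. Furthermore, $\im m_S$ is uniformly continuous on $\{|z|\le4,\ \im z>0\}$, with a modulus depending only on $c_0$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:law}}
Part (i) is Lemma \ref{lem:norm}. For the rest, let $z=E+i\eta$ with $|E|\le3$ and $L^3/n\le\eta\le1$, where $C_1$ is large. The Schur complement formula gives
\[
G_{kk}=-\frac1{z+Y_k},\qquad Y_k=\frac1na_k^TG^{(k)}a_k .
\]
With the convention $G^{(k)}_{kk}=0$, we have $G_{ii}-G_{ii}^{(k)}=G_{ik}^2/G_{kk}$. The Ward identity $\sum_i|G_{ik}|^2=\im G_{kk}/\eta$ therefore gives
\begin{equation}\label{eq:minor}
\sum_i|G_{ii}-G^{(k)}_{ii}|\le1/\eta .
\end{equation}
We apply Lemma \ref{lem:row} at the points $z$ of a net of mesh $n^{-10}$. The estimates \eqref{eq:imY} and \eqref{eq:rk} below then extend to all $z$ by Lipschitz continuity, and the rest of the argument is deterministic.

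\emph{Step 1: a bound on every diagonal entry.}
Let $\Sigma=(\im G^{(k)})^{1/2}$, so that $\|\Sigma\|^2\le1/\eta$. Let $\Pi$ be the orthogonal projection onto $(\Sigma V_k)^\perp$ and put $M=\Sigma\Pi\Sigma$. Lemma \ref{lem:dim} gives $|\Pi\Sigma\mu_k|^2\prec1/\eta$, hence
\[
n\im Y_k\ge|\Pi\Sigma a_k|^2\ge\tfrac12x_k^TMx_k-O_\prec(1/\eta).
\]
Since $\|M\|_\HS^2\le\tr M/\eta$, Lemma \ref{lem:row}(b) gives $x_k^TMx_k\ge\frac{c_0}2\tr M-O_\prec(1/\eta)$. Also $\tr M\ge n\im s_n-O_\prec(1/\eta)$, by \eqref{eq:minor} and $\dim V_k\prec1$. Thus
\begin{equation}\label{eq:imY}
\im Y_k\ge c\im s_n-O_\prec\big((n\eta)^{-1}\big).
\end{equation}
It follows that
\begin{equation}\label{eq:Gbound}
\max_k|G_{kk}|\le C/\im s_n\qquad\text{whenever }\im s_n\ge1/\log n.
\end{equation}
In particular $\im s_n\le C$ for all $z$ under consideration, and so $\|G^{(k)}\|_\HS^2\le Cn/\eta$.

\emph{Step 2: the contribution of the mean.}
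Consider the ridge leverage scores $\tau_k=[B^2(1+B^2)^{-1}]_{kk}$. By Lemma \ref{lem:dim}, $\sum_k\tau_k\prec1$. Fix $k$ with $\tau_k\le1/2$, and put $b=\mu_k/\sqrt n$ and $y=(1+B^2)^{-1}\mathbf e_k$. The spectral theorem gives
\[
y_k=1-\tau_k,\qquad|y-\mathbf e_k|^2\le\tau_k,\qquad|By|^2\le\tau_k .
\]
Let $\hat y$ be $y$ without its $k$-th entry, and let $v=-\hat y/y_k$. Deleting the $k$-th entry of $By$ leaves $y_kb+B^{(k)}\hat y$. Since $\|H-B\|\prec1$, we obtain
\[
b=(H^{(k)}-z)v+w,\qquad|v|+|w|\prec\sqrt{\tau_k}.
\]
So $G^{(k)}b=v+G^{(k)}w$. Using $|b|\le1$, we get
\begin{equation}\label{eq:mean}
|G^{(k)}b|\prec\sqrt{\tau_k}/\eta,\qquad
b^TG^{(k)}b=b^Tv+(G^{(k)}b)^Tw\prec\sqrt{\tau_k}+\tau_k/\eta .
\end{equation}
Next write $\mu_k=\mu'+\mu''$ with $\mu'\in V_k$ and $|\mu''|\prec1$. Apply Lemma \ref{lem:row}(a) to the matrix $G^{(k)}$, and to an orthonormal basis of the complex span of $G^{(k)}V_k$. This gives
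\[
x_k^TG^{(k)}\mu_k\prec|G^{(k)}\mu'|+\|G^{(k)}\|_\HS
\prec\frac{\sqrt{n\tau_k}}{\eta}+\frac1\eta+\sqrt{\frac n\eta}.
\]
Now expand $Y_k$ using $a_k=x_k+\mu_k$. The last display, \eqref{eq:mean}, Lemma \ref{lem:row}(b) and \eqref{eq:minor} show that
\begin{equation}\label{eq:rk}
r_k:=Y_k-\frac1n\sum_iS_{ki}G_{ii}\prec\frac1{\sqrt{n\eta}}+\sqrt{\tau_k}+\frac{\tau_k}\eta .
\end{equation}
Only $O_\prec(1)$ indices have $\tau_k>1/2$. Averaging over $k$ therefore yields
\begin{equation}\label{eq:avg}
\frac1n\sum_k\min(|r_k|,1)\prec(n\eta)^{-1/2}.
\end{equation}

\emph{Step 3: stability.}
Suppose that $\rho_n(E)\ge\varepsilon$. By Lemma \ref{lem:stab}, $\rho_n\ge\varepsilon/2$ on a neighborhood of $E$ of fixed size. Hence there is $\kappa\in(0,1/24]$, independent of $n$ and $E$, such that $\im m_n(E+i\eta)\ge8\kappa$ for all $\eta\le1$. We claim that
\begin{equation}\label{eq:impl}
\im s_n(z)\ge2\kappa\quad\Longrightarrow\quad|s_n(z)-m_n(z)|\le L/\sqrt{n\eta}.
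\end{equation}
Let $f^0=(G_{kk})_k$ and $f=-1/(z+Sf^0)$. Under the hypothesis of \eqref{eq:impl}, both are bounded by a constant depending on $\kappa$, by \eqref{eq:Gbound} and $S\ge c_0$. As $|f^0_k-f_k|=|f^0_kf_kr_k|$, the bound \eqref{eq:avg} gives $\|f^0-f\|_{L^1}\prec(n\eta)^{-1/2}$. Moreover
\[
-1/f=z+Sf+S(f^0-f),\qquad\|S(f^0-f)\|_\infty\le\|f^0-f\|_{L^1}.
\]
Lemma \ref{lem:stab} now proves \eqref{eq:impl}.

Since $\tr H=0$, $\tr H^2\le n$ and $|E|\le2$, Jensen's inequality gives $\im s_n(E+i)\ge1/6\ge4\kappa$. Suppose that $\im s_n(E+i\eta)\ge4\kappa$ for some $\eta$. The function $\eta\mapsto\im s_n(E+i\eta)/\eta$ is decreasing, so $\im s_n(E+i\eta')\ge2\kappa$ for $\eta'\in[\eta/2,\eta]$. For those $\eta'\ge L^3/n$, \eqref{eq:impl} improves the bound to $8\kappa-o(1)\ge4\kappa$. Iterating proves (ii), and also
\begin{equation}\label{eq:lower}
\im s_n(E+i\eta)\ge4\kappa\qquad(L^3/n\le\eta\le1).
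\end{equation}

\emph{Step 4: counting.}
Take $\eta=L^3/n$, and let $\chi$ be the convolution of $\mathbf 1_I$ with the Poisson kernel of width $\eta$. By (ii) and the uniform continuity of $\im m_n$,
\[
\sum_j\chi(\lambda_j(H))=\frac n\pi\int_I\im s_n(E+i\eta)\,dE=n\int_I\rho_n+o(n|I|).
\]
We have $|\chi-\mathbf 1_I|(\lambda)\le C\eta/(\eta+\dist(\lambda,\partial I))$. Since $\im s_n\le C$, every interval of length $\eta$ in $[-3,3]$ contains $O(n\eta)$ eigenvalues. So the left side differs from $N_I$ by $O(n\eta\log n)=o(n|I|)$. This proves (iii). \qed

\subsubsection{Proof of Theorem \ref{thm:deloc}}
Let $Hu=\lambda u$ with $\rho_n(\lambda)\ge\varepsilon$, and take $\eta=L^3/n$. By \eqref{eq:Gbound} and \eqref{eq:lower}, every $k$ satisfies
\[
|u_k|^2\le\eta\im G_{kk}(\lambda+i\eta)\le C\eta/\kappa\le L^4/n . \qed
\]

\subsection{Proof of Auxiliary Lemmas}\label{sec:aux}

\subsubsection{Proof of Lemma \ref{lem:row}}
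We begin with laws that have no hard constraint. For a function $Z$ on $\{0,1\}^N$, let $\Delta_iZ$ be its value at $a_i=1$ minus its value at $a_i=0$.

\begin{lemma}\label{lem:soft}
Let $a$ have a law of full support on $\{0,1\}^N$. Let $\mu_i(a)$ be the conditional mean of $a_i$ given the other coordinates, and suppose that $|\Delta_j\mu_i|\le C/N$ for all $i,j$. Put $x=a-\mu(a)$. For fixed $v,M,f$ as in Lemma \ref{lem:row}, with $N=n-1$, and all integers $q\ge1$,
\begin{gather*}
\|v^Tx\|_{L^{2q}}\le C\sqrt q\,|v|,\qquad
\|f(a)-f(\mu(a))\|_{L^{2q}}\le C\sqrt{q/N},\\
\Big\|x^TMx-\sum_i\mu_i(1-\mu_i)M_{ii}\Big\|_{L^{2q}}\le Cq\|M\|_\HS .
\end{gather*}
\end{lemma}

No smallness of the constant in the hypothesis is required.

\begin{proof}
We may take $v$ real and $M$ real symmetric. Suppose that $|Z-\sum_ix_iw_i|\le\beta$, where $\beta$ is a constant and $w_i$ does not depend on $a_i$. Conditioning on the other coordinates gives
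\[
\E[x_iw_iZ^{2q-1}]=\E[\mu_i(1-\mu_i)w_i\Delta_i(Z^{2q-1})]\le q\,\E[|w_i||\Delta_iZ|Z^{2q-2}],
\]
because $|s^{2q-1}-t^{2q-1}|\le q|s-t|(s^{2q-2}+t^{2q-2})$. Summing over $i$ and using H\"older's inequality, we get the following variant of the moment bound of \cite{Ch}:
\begin{equation}\label{eq:stein}
\|Z\|_{L^{2q}}\le\beta+\sqrt{q\|\Gamma\|_{L^q}},\qquad\Gamma=\sum_i|w_i||\Delta_iZ| .
\end{equation}

Take $Z=\sum x_iw_i$ with $w_i=v_i$, or with $w_i=v_i(1-2\mu_i)$. In both cases $|\Delta_iZ|\le|v_i|+C\sum_j|v_j|/N$, so $\Gamma\le C|v|^2$. The first choice proves the linear bound, and hence $\||Mx|^2\|_{L^q}\le Cq\|M\|_\HS^2$. The second handles the diagonal part of $M$, since $x_i^2-\mu_i(1-\mu_i)=(1-2\mu_i)x_i$.

Now let $M$ have zero diagonal. Take $Z=x^TMx$, and let $w_i$ be $(Mx)_i$ evaluated at $a_i=0$. Then $|w_i-(Mx)_i|\le C\sum_j|M_{ij}|/N$, so we may take $\beta=C\|M\|_\HS$. Flipping $a_i$ changes $x$ by $\pm\mathbf e_i$ plus a vector of norm $O(N^{-1/2})$. Therefore
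\[
|\Delta_iZ|\le2|(Mx)_i|+CN^{-1/2}(|Mx|+\|M\|),
\]
and $\Gamma\le C(|Mx|^2+\|M\|_\HS^2)$. The quadratic bound follows from \eqref{eq:stein}.

Finally, $Z=f(a)-f(\mu)=\sum_ix_i\int_0^1\partial_if(\mu+sx)\,ds$. Let $w_i$ be the integral evaluated at $a_i=0$. One flip changes $\mu+sx$ by $O(1)$ in $\ell^1$, so $\beta$, $w_i$ and $\Delta_iZ$ are all $O(1/N)$. Thus $\Gamma\le C/N$.
\end{proof}

We now reduce Lemma \ref{lem:row} to this case. The map $T$ takes at most $n^C$ values. By a union bound we may therefore assume that $\mathcal K$ is a single cube, with center $t_0$. The function $\theta$ defined below does not depend on the cube.

\emph{Step 1: choice of a reservoir.}
The residue of $i+j$ modulo $n$ splits the pairs $ij$ into $n$ matchings, each of size $n/2+O(1)$. A \emph{reservoir} is a union of $\ell$ of them, where $\ell$ is a large constant. Every $A\in\Omega_\gamma$ has a reservoir $R$ with
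\begin{equation}\label{eq:res}
\sum_{e\in R}\big[(1-2A_e)\,\vt\cdot D_e\big]_+\ge\frac\gamma2|R||\vt|\qquad\text{for all }\vt .
\end{equation}
To see this, sample the $\ell$ matchings at random. For a fixed unit vector $\vt$, Chebyshev's inequality gives \eqref{eq:res} with $3\gamma/4$ in place of $\gamma/2$, with probability $1-O(1/\ell)$. It suffices to have this on a net of the sphere whose size is independent of $\ell$. Let $R(A)$ be the first reservoir, in a fixed order, that satisfies \eqref{eq:res}.

\emph{Step 2: the multiplier.}
Consider bounded vectors $c_e\in\R^d$ indexed by a subset of $R$, and put
\[
\Lambda(\vt)=\sum_e\log(1+e^{h+\vt\cdot c_e}).
\]
Call $y\in\R^d$ \emph{interior} if $\sum_e(\vt\cdot c_e)_+-\vt\cdot y\ge\frac\gamma4|R||\vt|$ for all $\vt$. Suppose that an interior point exists. Adding the inequalities for $\pm\vt$ and using Cauchy--Schwarz gives $\sum_e(\vt\cdot c_e)^2\ge cn|\vt|^2$. Hence $\nabla^2\Lambda$ is of order $n$, from above and below, on bounded sets.

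Also $\Lambda(\vt)=\sum_e(\vt\cdot c_e)_++O(|R|)$. So for interior $y$, the maximum
\[
J(y)=\max_\vt\,[\vt\cdot y-\Lambda(\vt)]
\]
is attained at a unique point $\vt(y)$, with $|\vt(y)|\le C$ and $\nabla\Lambda(\vt(y))=y$. For bounded $\vt'$, strong convexity gives
\begin{equation}\label{eq:lip}
|\vt(y)-\vt'|\le Cn^{-1}|y-\nabla\Lambda(\vt')| .
\end{equation}
For interior $y,y'$, the difference $J(y')-J(y)$ lies between $\vt(y)\cdot(y'-y)$ and $\vt(y')\cdot(y'-y)$. We also record that for $\xi_e\in\{0,1\}$,
\begin{equation}\label{eq:zono}
\sum_e(\vt\cdot c_e)_+-\vt\cdot\sum_ec_e\xi_e=\sum_e\big[(1-2\xi_e)\,\vt\cdot c_e\big]_+ .
\end{equation}

For $A\in\Omega_\gamma$, take $c_e=D_e(A)$ for $e\in R(A)$. The point $y=\sum D_eA_e$ is interior by \eqref{eq:res} and \eqref{eq:zono}. We define $\theta(A)=\vt(y)$, so that
\begin{equation}\label{eq:theta}
\sum_{e\in R(A)}D_e(A_e-P_e)=0 .
\end{equation}
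Outside $\Omega_\gamma$ we set $\theta=0$.

\emph{Step 3: summing out the reservoir.}
There are at most $n^\ell$ reservoirs. So we may fix one, $R$, and bound the failure probability on the event $\Omega_R=\{A\in\Omega_\gamma,\ R(A)=R\}$. Let $R'$ be $R$ without its at most $\ell$ pairs containing $k$. Write $A=(a,\xi,\zeta)$, where $a=a_k$, $\xi=(A_e)_{e\in R'}$, and $\zeta$ lists the other entries. Condition on $\zeta$, and from now on put
\[
U(a)=T(a,0,\zeta),\qquad c_e=D_e(0,0,\zeta)\quad(e\in R').
\]
Since $R$ has bounded degree, \eqref{eq:D} gives
\begin{equation}\label{eq:affine}
\begin{gathered}
D_e(A)=c_e+O(1/n)\quad(e\in R'),\qquad D_{ki}(A)=\Delta_iU(a)+O(1/n),\\
T(A)=U(a)+\sum_ec_e\xi_e+O(1).
\end{gathered}
\end{equation}
Moreover $|U(a)-U(a')|\le C_2n$ for all $a,a'$, where $C_2$ does not depend on $\ell$. Choose $\ell\ge10C_2/\gamma$. If $A\in\Omega_R$ and $T(A)\in\mathcal K$, then \eqref{eq:res}, \eqref{eq:zono} and \eqref{eq:affine} show that $t_0-U(a')$ is interior for \emph{every} $a'\in\{0,1\}^{n-1}$. This is a property of $\zeta$, and we assume it.

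Put $\vt_a=\vt(t_0-U(a))$ and define the probability measures
\[
\nu(a)\propto\exp\Big(h\sum_ia_i-J(t_0-U(a))\Big),\qquad
\pi_\vt(\xi)=\exp\Big(\sum_e(h+\vt\cdot c_e)\xi_e-\Lambda(\vt)\Big).
\]
With $Y=U(a)+\sum_ec_e\xi_e-t_0$, we have
\begin{equation}\label{eq:tilt}
\nu(a)\pi_{\vt_a}(\xi)\propto e^{h\sum a_i+h\sum\xi_e}\,e^{\vt_a\cdot Y}.
\end{equation}
On $\{T\in\mathcal K\}$ the last factor lies between $n^{-C}$ and $n^C$. We claim that for each $a$,
\begin{equation}\label{eq:llt}
\pi_{\vt_a}(T\in\mathcal K)\ge cn^{-d/2}.
\end{equation}

Under $\pi_{\vt_a}$, the vector $Y$ is a centered sum of $O(n)$ bounded independent terms, with covariance $\nabla^2\Lambda(\vt_a)$ of order $n$. On a fixed small ball, its characteristic function is at most $e^{-cn|\omega|^2}$ in modulus. For $|\omega|\le n^{-2/5}$ it is $1+o(1)$ times the corresponding Gaussian one. Take a real Schwartz function $\varphi\ne0$ with Fourier transform supported in half that ball. Put $\psi(y)=(1-|y|^2/C_3^2)\varphi(y)^2$, with $C_3$ so large that $\int\psi>0$. Fourier inversion gives
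\[
\E\psi(Y)=(1+o(1))\det\big(2\pi\nabla^2\Lambda(\vt_a)\big)^{-1/2}\int\psi .
\]
Now $\psi\le C\mathbf 1_{\{|y|\le C_3\}}$, and $|Y|\le C_3$ implies $T\in\mathcal K$ by \eqref{eq:affine}. This proves \eqref{eq:llt}.

From \eqref{eq:tilt} and \eqref{eq:llt} we get $\PP(a,\xi\mid\zeta)\le n^C\nu(a)\pi_{\vt_a}(\xi)$. Rounding $\vt_a$ to the grid $n^{-1}\mathbb Z^d$ changes $\pi_{\vt_a}(\xi)$ by a bounded factor. Summing over the $O(n^d)$ relevant grid points removes the dependence between $a$ and $\xi$. Thus every event $\mathcal E$ satisfies
\begin{equation}\label{eq:dom}
\PP(\mathcal E\mid\zeta)\le n^C\max_\xi\nu\{a:(a,\xi,\zeta)\in\mathcal E\}.
\end{equation}

\emph{Step 4: conclusion.}
By Step 2, one flip of $a$ changes $\vt_a$ by $O(1/n)$, and the conditional means of $\nu$ are
\[
\mu_i(a)=\sigma(h+\vt_a\cdot\Delta_iU(a))+O(1/n).
\]
So $\nu$ satisfies the hypothesis of Lemma \ref{lem:soft}. Once $\xi$ and $\zeta$ are fixed, so are $v,M,f$. Take $q=\lceil\log^2n\rceil$ and use Markov's inequality and \eqref{eq:dom}. This gives (a)--(c) w.o.p., with $\mu(a)$ in place of $\mu_k$.

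On $\Omega_R$, equations \eqref{eq:theta} and \eqref{eq:affine} give $\nabla\Lambda(\theta)=t_0-U(a)+O(\log n)$. By \eqref{eq:lip}, $|\theta-\vt_a|\le C\log n/n$, and hence $\|\mu(a)-\mu_k\|_\infty\le C\log n/n$. The errors caused by replacing $\mu(a)$ with $\mu_k$ are within the stated bounds. For the cross terms in (b), use (a) for $M$ and $M^T$. \qed

\subsubsection{Proof of Lemma \ref{lem:dim}}
Let $A'$ be any graph on $N\in\{n-1,n\}$ vertices. Attach a new vertex with edge weights $y\in\mathbb C^N$, keep the normalization of $T$, and put
\[
\phi_i(y)=\partial T/\partial y_i,\qquad\Phi_\vt(y)=\big(\sigma(h+\vt\cdot\phi_i(y))\big)_{i\le N}.
\]
Each $\phi_i$ is a polynomial of bounded degree whose coefficients of degree $l$ are $O(N^{-l})$. We first construct a subspace $V(A')\subset\R^N$ with $\dim V(A')\prec1$ such that
\begin{equation}\label{eq:V}
\dist(y,V(A'))\le2|y-\Phi_\vt(y)|+1\qquad(y\in[0,1]^N,\ |\vt|\le C),
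\end{equation}
where $C$ is the bound on $\theta$.

Use the normalized norm $\|y\|_*=|y|/\sqrt N$. On the complex ball $\|y\|_*\le3$, each $\phi_i$ is bounded and Lipschitz, uniformly in $i$ and $N$. Write the degree-$l$ part of a component of $\phi_i$ as $N^{-l}\sum c_{ii_1\dots i_l}y_{i_1}\cdots y_{i_l}$, with $c$ bounded and symmetric in $i_1,\dots,i_l$. For $l\ge1$, the operator
\[
v\longmapsto\Big(\frac1N\sum_{i_1}c_{ii_1\dots i_l}v_{i_1}\Big)_{i,i_2,\dots,i_l}
\]
has bounded Hilbert--Schmidt norm between the normalized $\ell^2$ spaces. Let $\mathcal T$ be the tuple of these finitely many operators. Cauchy--Schwarz gives $\|\nabla\phi(y)v\|_*\le C\|\mathcal Tv\|_*$ on the ball. Let $\Pi$ be the projection onto the top $r$ right singular vectors of $\mathcal T$. Then
\begin{equation}\label{eq:small}
\|\nabla\phi(y)(1-\Pi)v\|_*\le Cr^{-1/2}\|v\|_*\qquad(\|y\|_*\le3).
\end{equation}

Fix $r$ to be a large constant. For $|\vt|\le C$ and real $w\in\operatorname{ran}\Pi$ with $\|w\|_*\le1$, the map
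\[
\Xi_{\vt,w}(y)=\Phi_\vt\big(w+(1-\Pi)y\big)
\]
is a $\frac12$-contraction of $[0,1]^N$. Let $\Psi(\vt,w)$ be its fixed point. Since $\Xi_{\vt,\Pi y}(y)=\Phi_\vt(y)$, we have
\begin{equation}\label{eq:fp}
|y-\Psi(\vt,\Pi y)|\le2|y-\Phi_\vt(y)| .
\end{equation}

The function $\Psi$ depends on only $d+r$ variables, and we show that it is uniformly analytic. Fix real parameters $(\vt_0,w_0)$ and let $y_0=\Psi(\vt_0,w_0)$. Let $(\vt,w,y)$ be complex and within a small constant distance $\beta$ of $(\vt_0,w_0,y_0)$, using $\|\cdot\|_*$ for $w$ and $y$. Then all arguments of $\sigma$ lie in the strip $|\im|\le1$, where $|\sigma|,|\sigma'|\le1$. So $\Xi_{\vt,w}$ is still a $\frac12$-contraction by \eqref{eq:small}. It moves $y_0$ by at most $C(|\vt-\vt_0|+\|w-w_0\|_*)$. For $(\vt,w)$ in a polydisc of sufficiently small constant radius, it therefore preserves the ball $\|y-y_0\|_*\le\beta$. Its iterates converge uniformly to a bounded holomorphic extension of $\Psi$.

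Truncate the Taylor series of this extension at degree $\lceil\log_2n\rceil$ in each variable. By Cauchy's estimates, the error on the polydisc of half the radius is $O(1/n)$ in $\|\cdot\|_*$. A bounded number of these smaller polydiscs cover the real parameter set. Let $V(A')$ be the span of all the retained Taylor coefficients, which are real vectors. Its dimension is $O((\log n)^{d+r})$, and \eqref{eq:V} follows from \eqref{eq:fp}.

Now take $A'=A^{(k)}$ and $V_k=V(A^{(k)})$. Here $\mu_k=\Phi_\theta(a_k)$. Lemma \ref{lem:row}(c), applied to the components of every $\phi_i$, gives $|\mu_k-\Phi_\theta(\mu_k)|\prec1$. By \eqref{eq:V}, $\dist(\mu_k,V_k)\prec1$.

Finally take $A'=A$, and let $y$ be the $k$-th row of $P$. For $i\ne k$, restoring the vertex $k$ changes $\phi_i$ by $O(1/n)$, while the coordinate $k$ contributes $O(1)$. Thus $|y-\Phi_\theta(y)|\prec1$ again. All rows of $P$ are therefore within $O_\prec(1)$ of the single subspace $V(A)$. So $B$ is a matrix of rank $O_\prec(1)$ plus a matrix of Hilbert--Schmidt norm $O_\prec(1)$. Consequently $\sum_j\min(1,\lambda_j(B)^2)\prec1$. \qed

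\subsubsection{Proof of Lemma \ref{lem:norm}}
We use a barrier argument in the style of \cite{BSS}. Let $X=A-P$. Recompute $X^{(k)}$ after deleting the edges at $k$ and rounding $\theta$ to $n^{-1}\mathbb Z^d$, and call the result $\widetilde X$. By \eqref{eq:D} its entries change by $O(1/n)$, so $\Delta=X^{(k)}-\widetilde X$ has norm at most a constant $C_0$. Also $\widetilde X$ is one of $O(n^d)$ matrices determined by $A^{(k)}$. Hence w.o.p.\ on $\Omega_\gamma$,
\[
|(z-\widetilde X)^{-1}x_k|\prec\|(z-\widetilde X)^{-1}\|_\HS
\]
for all $k$ and all integers $z\in[1,2n]$ at which the inverse exists.

Put $\kappa=(4C_0+4)^{-2}$. Let $z$ be the least integer above $\lambda_{\max}(X)$ with $\tr(z-X)^{-2}\le\kappa$. Then $1\le z\le2n$ and $z-\lambda_{\max}(X)\ge4C_0+4$. By minimality, $\tr(z-X)^{-2}\ge\kappa/4$.

Let $\mathsf G_k=(z-X^{(k)})^{-1}$. Interlacing gives $\|\mathsf G_k\|_\HS^2\le\kappa$, so $\|\mathsf G_k\Delta\|\le1/4$. The identity $\mathsf G_k=(1+\mathsf G_k\Delta)(z-\widetilde X)^{-1}$ then shows that $|\mathsf G_kx_k|\prec1$. In particular $x_k^T\mathsf G_kx_k\prec\sqrt n$. By the Schur complement formula,
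\[
\frac\kappa4\le\tr(z-X)^{-2}=\sum_k\frac{1+|\mathsf G_kx_k|^2}{(z-x_k^T\mathsf G_kx_k)^2}.
\]
This forces $z\prec\sqrt n$. The same argument applies to $-X$. \qed

\subsubsection{Proof of Lemma \ref{lem:stab}}
The argument is a version of the stability analysis of \cite{AEK1}. We include it because we do not assume that $f$ is close to $g$. Constants here depend only on $\kappa$ and $c_0$.

We have $S\im f\ge c_0\kappa$ and $S\im g\ge c_0\kappa$. For small $\|r\|_\infty$, the two equations show successively that $|f|,|g|\le C$, that $|f|,|g|\ge c$, and that $\im f,\im g\ge c$. With $\epsilon=C\|r\|_\infty$, their imaginary parts give
\[
S\im f\le(1+\epsilon)\im f/|f|^2,\qquad S\im g\le\im g/|g|^2 .
\]
Put $w=|fg|^{1/2}$, $\mathsf F=wSw$ and $\varphi=(\im f\,\im g)^{1/2}/w$. Cauchy--Schwarz gives $\mathsf F\varphi\le(1+\epsilon)\varphi$, so $\|\mathsf F\|\le1+\epsilon$ on $L^2$ by the Schur test.

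For a small constant $\beta>0$, the operator $\mathsf F-2\beta\,\varphi\otimes\varphi/\|\varphi\|_2^2$ still has a nonnegative kernel. The same test bounds its norm by $1+\epsilon-2\beta$. Thus $-(1-\beta)\le\mathsf F\le1+\epsilon$ when $\epsilon\le\beta$, and so
\begin{equation}\label{eq:quad}
\mathsf F^2\le(\beta+\epsilon)\mathsf F+(1+\epsilon)(1-\beta).
\end{equation}

Subtracting the equations gives $f-g=fg\,(S(f-g)+r)$. In terms of $v=(f-g)/w$ and $\omega=|fg|/(fg)$, this reads $\omega v=\mathsf Fv+wr$. The arguments of $f$ and $g$ lie in $[c,\pi-c]$, so $\operatorname{Re}\omega\le1-\beta'$ for a constant $\beta'>0$. Suppose that $v\neq0$ and that $t=\|wr\|_2/\|v\|_2\le1$. Then
\[
\|\mathsf Fv\|_2\ge(1-t)\|v\|_2,\qquad\langle v,\mathsf Fv\rangle\le(1-\beta'+t)\|v\|_2^2 .
\]
Inserting these into \eqref{eq:quad} gives $1-2t\le1-\beta\beta'+2\epsilon+t$. For small $\epsilon$ we conclude that $t\ge c$. In all cases, therefore, $\|v\|_2\le C\|r\|_\infty$, which proves the first assertion.

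Apply it to $f=g(\cdot,z')$ and $r=z'-z$. We find that $|m_S'|\le C_\kappa$ wherever $\im m_S>\kappa$. Hence $|\im m_S(z)-\im m_S(z')|\le\kappa+C_\kappa|z-z'|$ for every $\kappa>0$. \qed

\section{Applications: Large Deviations and Prescribed Densities}\label{sec:app}

\subsection{Passing to the Optimal Graphon}
A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $t(F,W)$ for homomorphism densities and $\delta_\square$ for the cut metric, under which the space of graphons is compact \cite{Lov}. The step graphon of a graph $A$ has densities $t(F,A)+O(1/n)$. By \cite[Lemma 2.1 and Theorem 2.3]{CV}, $G(n,p)$ satisfies a large deviation principle in this space, with speed $n^2$ and lower semicontinuous rate function
\[
I_p(W)=\frac12\iint\Big[W\log\frac Wp+(1-W)\log\frac{1-W}{1-p}\Big].
\]

Let $D_W:[0,1]^2\to\R^d$ be the symmetric kernel representing the derivative of $W\mapsto(t(F_j,W))_j$. For the step graphon of $A$, it equals $D_{ij}(A)+O(1/n)$ off the diagonal. We call $W$ \emph{flexible} if
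\begin{equation}\label{eq:flexW}
\iint\big[(\vt\cdot D_W)_+(1-W)+(\vt\cdot D_W)_-W\big]>0\qquad\text{for all }\vt\ne0 .
\end{equation}
If $W$ is bounded away from $0$ and $1$, we write $\rho^W$ for the density $\rho_S$ with $S=W(1-W)$.

\begin{cor}\label{cor:graphon}
Let $\mathcal W$ be a compact set of flexible graphons. Suppose that for each $\delta>0$ we have $\delta_\square(A,\mathcal W)\le\delta$ w.o.p. Then there is $C_1$ such that the following holds for all $\varepsilon,\delta>0$, with $L=(\log n)^{C_1}$. W.o.p.\ there is $W\in\mathcal W$, bounded away from $0$ and $1$, such that $\delta_\square(A,W)\le\delta$ and
\begin{enumerate}[(i)]
\item $|N_I-n\int_I\rho^W|\le\delta n|I|$ for every interval $I$ in the $\varepsilon$-bulk of $\rho^W$ with $|I|\ge L^4/n$;
\item $\|u\|_\infty\le L^2/\sqrt n$ for every unit eigenvector $u$ of $H$ with eigenvalue in that bulk.
\end{enumerate}
\end{cor}

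\begin{proof}
If $W_n\to W$ in cut norm, then $W_n\to W$ weakly and $D_{W_n}\to D_W$ in $L^2$. For the latter, expand $\|D_{W_n}-D_W\|_2^2$. It is a signed sum of densities of simple graphs whose edges carry $W_n$ or $W$, so the counting lemma \cite[Chapter 10]{Lov} applies. Consequently the minimum of the integral in \eqref{eq:flexW} over unit vectors $\vt$ is continuous in the cut metric. By compactness there is $\gamma>0$ such that all large graphs close enough to $\mathcal W$ are $\gamma$-flexible.

W.o.p., then, $\delta_\square(A,\mathcal W)\le\delta_n$ for some sequence $\delta_n\to0$, and the conclusions of Theorems \ref{thm:law} and \ref{thm:deloc} hold with $\varepsilon/2$ and $\delta/2$. Suppose that infinitely many graphs $A_n$ with these properties violate the corollary. Pass to a subsequence along which $\theta(A_n)\to\theta$ and, after measure-preserving rearrangements, $A_n\to W\in\mathcal W$ in cut norm. The matrices $P$ then converge in $L^2$ to $\sigma(h+\theta\cdot D_W)$. By Theorem \ref{thm:law}(i), this limit is $W$.

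So $W$ is bounded away from $0$ and $1$, and the variance profiles converge in $L^1$ to $W(1-W)$. The moments of $\rho_S$ are finite sums of tree densities in $S$ \cite[Section 3]{Zhu}, hence $\rho_n\to\rho^W$ weakly. The convergence is uniform by the equicontinuity in Lemma \ref{lem:stab}. Thus (i) and (ii) hold for $A_n$ with this $W$ when $n$ is large, a contradiction.
\end{proof}

\subsection{Upper and Lower Tails}
For tail events no hypothesis remains to be checked.

\begin{cor}\label{cor:tail}
Let $F$ be any graph with $e(F)\ge1$ edges, and let $p,\alpha\in(0,1)$. Condition $G(n,p)$ on $t(F,A)\ge\alpha$ if $\alpha>p^{e(F)}$, or on $t(F,A)\le\alpha$ if $\alpha<p^{e(F)}$. Let $\mathcal W$ be the set of minimizers of $I_p$ under the same constraint on $t(F,W)$. Then the conclusions of Corollary \ref{cor:graphon} hold.
\end{cor}

\begin{proof}
Here $d=1$ and $\mathcal K$ is a half-line. The set $\mathcal W$ is compact and nonempty. The perturbations $W+s(1-W)$ and $(1-s)W$, with $s\downarrow0$, show that making the constraint strict does not change the infimum of $I_p$. As in \cite[Theorem 3.1]{CV}, the large deviation principle then gives $\PP(\delta_\square(A,\mathcal W)>\delta)\le e^{-c(\delta)n^2}$.

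Let $W\in\mathcal W$. Then $t(F,W)=\alpha$, since otherwise moving $W$ slightly towards $p$ would lower $I_p$. As $D_W\ge0$, flexibility means that $\iint D_WW$ and $\iint D_W(1-W)$ are both positive. The first equals $e(F)\alpha>0$.

For the upper tail, $W\ge p$ almost everywhere, because $\max(W,p)$ also satisfies the constraint. So $D_W>0$, and $W\not\equiv1$ because $\alpha<1$. For the lower tail, similarly $W\le p$, and $\iint D_W(1-W)\ge(1-p)e(F)\alpha$. In both cases $W$ is flexible.
\end{proof}

\begin{remark}
Let $\bar S(x)=\int W(x,y)(1-W(x,y))\,dy$. The second and fourth moments of $\rho^W$ are $\int\bar S$ and $2\int\bar S^2$. If $\bar S$ is constant, then \eqref{eq:qve} has a constant solution. So $\rho^W$ is a semicircle exactly when $\bar S$ is constant.
\end{remark}

\subsection{Uniform Graphs with Prescribed Densities}
We now take $p=1/2$, so that minimizing $I_p$ means maximizing entropy.

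\begin{cor}\label{cor:micro}
Let $\mathcal W$ be the set of minimizers of $I_{1/2}$ subject to $t(F_j,W)=\alpha_j$ for $j\le d$. Suppose that $\mathcal W$ is nonempty and that its elements are flexible. Let $A$ be uniform among the graphs with $\max_j|t(F_j,A)-\alpha_j|\le w_n$, where $n^{-2}\log n\le w_n=o(1)$. Then the conclusions of Corollary \ref{cor:graphon} hold.
\end{cor}

\begin{proof}
Fix $W\in\mathcal W$ and put $t_0=n^2\alpha/2$. It suffices to show that the constraint has probability at least $\exp(-n^2I_{1/2}(W)-o(n^2))$ under $G(n,1/2)$. Concentration near $\mathcal W$ then follows from the large deviation upper bound and compactness.

By the large deviation lower bound, some set of graphs at cut distance $o(1)$ from $W$ has at least this probability. These graphs satisfy $|T-t_0|=o(n^2)$, and they remain $\gamma$-flexible, for a fixed $\gamma>0$, after any $o(n^2)$ flips. While $|T-t_0|$ exceeds a large constant, flexibility provides a flip that reduces it by at least $\gamma/2$. So $o(n^2)$ flips bring each of these graphs into the prescribed window. The resulting map is at most $e^{o(n^2)}$-to-one.
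\end{proof}

\begin{remark}
For edges and triangles, $D_W(x,y)=\big(1,\,3\int W(x,v)W(v,y)\,dv\big)$. The second component is constant only if $W$ is. So every non-constant graphon with values in $(0,1)$ is flexible. By \cite[Theorem 1.1]{KRRS}, if the edge density $\alpha_1\in(0,1)$ differs from $1/2$ and the triangle density is slightly above $\alpha_1^3$, then the maximizer is unique and is a two-block graphon of this kind. In that phase Corollary \ref{cor:micro} gives a local law with a deterministic density. Degenerate constraints, such as triangle density exactly $\alpha_1^3$ or $0$, are not covered.
\end{remark}

\end{document}
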